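\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\textbf{The CKM phase and a TeV Higgs spectrum\\
in orbifold models with three Higgs families}}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We reconsider the quark sector of heterotic $Z_3$ orbifolds with two Wilson
lines and three Higgs families. In the existing analysis the Jarlskog
invariant is too small by at least an order of magnitude, and $D^0$ mixing
calls for a Higgs boson of about 7~TeV. We remove both difficulties without
altering the Yukawa structure. With real Higgs vacuum expectation values and
one complex modulus, all six quark masses and all four CKM parameters are
reproduced within their present $1\sigma$ errors. At this solution every real
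Higgs mass matrix needs a state above 11~TeV to respect the measured $D^0$
mass difference. We then construct complex mass matrices for which the
tree-level contributions to $D^0$ mixing, $B_s$ mixing and $\ve_K$ vanish
exactly, at any overall scale. With all additional doublets between 0.46 and
1~TeV, the remaining contributions are 2.4\% of $\Delta m_{B_d}$ and 21\% of
$\Delta m_K$, below the uncertainties of the standard model predictions. The
cancellation requires a tuning of the soft terms, which we quantify.
\end{abstract}

\section{Introduction}

The standard model (SM) describes quark flavour with ten parameters and
explains none of them. String compactifications can in principle do better,
since their Yukawa couplings are calculable. In heterotic
orbifolds~\cite{DHVW}, the couplings of twisted fields fall exponentially with
the separation of the fixed points~\cite{HV}, which gives the mass hierarchies
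a geometric origin. Mixing and CP violation are harder to obtain. For prime
orbifolds with one pair of Higgs doublets, the renormalisable couplings give
neither realistic mixing angles~\cite{CGM} nor a Cabibbo-Kobayashi-Maskawa
(CKM) phase~\cite{Lebedev}.

The $Z_3$ orbifold with two Wilson lines triplicates the Higgs doublets along
with the matter fields~\cite{IKNQ}. Abel and Mu\~noz~\cite{AM} combined this
feature with the field mixing induced by Fayet-Iliopoulos (FI) breaking, and
derived the mass matrices used below. They also argued that the mixing angles
and the weak phase could be realistic. As noted in Ref.~\cite{EMT}, their
mixing formulae assume Hermitian matrices and are only indicative for this
model. The extra doublets mediate flavour-changing neutral currents (FCNCs) at
tree level~\cite{EMTfcnc}, so any fit must also be tested against neutral
meson mixing.

Escudero, Mu\~noz and Teixeira~\cite{EMT} carried out this test. They fitted
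the quark masses and the moduli of the CKM elements, and found Higgs spectra
below about 1~TeV compatible with the $K$ and $B$ data of 2005. Two
difficulties remained. First, $\ve_K$ was saturated by phases of order
$10^{-4}$--$10^{-3}$, which give a Jarlskog invariant
$J\sim10^{-8}$--$10^{-6}$ in place of $3\times10^{-5}$. Whether $J$ and
$\ve_K$ can be reproduced together was left open. Second, the upper limit then
available on $\Delta m_D$ required a state near 7~TeV. The value measured
since is seven times smaller than that limit. The later study of the lepton
sector~\cite{EMTlep} kept the same quark parameters.

Related progress has been made in other settings. The CKM phase has been
obtained from moduli in magnetised orbifolds with several Higgs
pairs~\cite{KNT} and, recently, on smooth Calabi-Yau spaces~\cite{CY}. A
supersymmetric $Q_6$ model with three Higgs families met the meson mixing
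limits of 2009 with Higgs masses of 1--5~TeV~\cite{BM}. Cancellations in
scalar exchange are also a familiar idea. Nebot and Silva~\cite{NS} studied a
cancellation between different operators, which depends on ratios of hadronic
matrix elements. The cancellation of the same-chirality operators between
scalars and pseudoscalars is known in the minimal supersymmetric standard
model (MSSM)~\cite{GJNT} and is used in three-doublet models~\cite{Seq}. It
leaves the mixed-chirality operator, which is the one responsible for the
bounds in the orbifold model.

In this work we settle the question left open in Ref.~\cite{EMT} and eliminate
the need for multi-TeV Higgs bosons. We give a solution for all ten quark
parameters, and show that the coefficient of the mixed-chirality operator can
be made to vanish in the $D^0$ and $B_s$ systems while its CP-violating part
vanishes for kaons. These zeros do not depend on hadronic matrix elements. We
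also show that they require complex soft masses. As in Ref.~\cite{EMT}, we
compute Higgs exchange at tree level, treat the soft terms as free, and
neglect the running of the Yukawa matrices from the string scale. No numerical
scan is involved, and all numbers follow by substitution in the formulae
given.

The paper is arranged as follows. Section~\ref{yuk} gives closed expressions
for the quark masses and mixings. Section~\ref{higgs} describes the Higgs
potential, and Section~\ref{fcnc} reduces the mixing amplitudes to two
$2\times2$ matrices. The fit, the bound for real soft terms and the
cancellations are derived in Section~\ref{res}. We conclude in
Section~\ref{conc}.

\section{Yukawa couplings with a complex modulus}\label{yuk}

\subsection{Mass matrices after FI breaking}

The neutral Yukawa interactions are
$-\mathcal L=\bar u_L\mathcal M^u u_R+\bar d_L\mathcal M^d d_R+\text{H.c.}$,
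where~\cite{AM,EMT}
\begin{equation}\label{M}
\mathcal M^u=gN\,a^u A(h_2,h_4,h_6)\,B^u,\qquad
\mathcal M^d=gN\ve_1\,a^d A(h_1,h_3,h_5)\,B^d,
\end{equation}
\begin{equation}
A(x,y,z)=\begin{pmatrix}x&\ve z&\ve y\\ \ve z&y&\ve x\\ \ve y&\ve x&z
\end{pmatrix},\qquad
B^f=\operatorname{diag}\Big(\beta^f|\ve|,\,1,\,\frac{\alpha^f}{|\ve|}\Big).
\end{equation}
The suppression factors are $\ve_i\simeq3e^{-2\pi T_i/3}$, with $T_i$ the
moduli, and one expects $gN\approx1$. We have written the conjugate of the
superpotential coupling, so $\ve=\ve_5^*$ and the $h_i$ are the conjugates of
the neutral Higgs components. The phases of $B^f$ have been absorbed in the
right-handed quarks. FI breaking supplies one parameter per sector, in the
range $|\ve|<\alpha^f<1$, which fixes
\begin{equation}\label{ab}
\beta^f=\Big(1+|\ve|^2-\frac{|\ve|^2}{(\alpha^f)^2}\Big)^{-1/2},\qquad
a^f=\frac{|\ve|}{\alpha^f}\sqrt{\frac{1-(\alpha^f)^2}{1-|\ve|^2}} .
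\end{equation}
The vacuum expectation values (VEVs) $w_i=\vev{h_i}$ are real, of either sign.
We write
\begin{equation}
(w_1,w_3,w_5)=w_5\,(p_d,q_d,1),\quad (w_2,w_4,w_6)=w_6\,(p_u,q_u,1),\quad
\ve=|\ve|e^{-i\theta}.
\end{equation}
The two triplets have lengths $v\cos\beta$ and $v\sin\beta$, with $v=174$~GeV.
The only phase in the quark mass matrices is $\theta$, which comes from
$\im T_5$ as proposed in Refs.~\cite{CPmod,AM,EMT}.

\subsection{Masses and CKM matrix in closed form}\label{closed}

In either sector let $\mathbf a_1,\mathbf a_2,\mathbf a_3$ be the columns of
$A(p,q,1)$, and define
\begin{align}
\mathbf k&=\mathbf a_2\times\mathbf a_3
=(q-\ve^2p^2,\ \ve^2pq-\ve,\ \ve^2p-\ve q^2),\nonumber\\
D&=\mathbf a_1\cdot\mathbf k=pq(1+2\ve^3)-\ve^2(1+p^3+q^3),\label{kD}\\
n^2&=|\mathbf a_3|^2=1+|\ve|^2(p^2+q^2),\qquad
t=\mathbf a_3^\dagger\mathbf a_2/n^2 .\nonumber
\end{align}
The dot product involves no conjugation. Orthonormalising the columns,
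starting from the third, gives a unitary matrix $U_0$ with columns
\begin{equation}\label{U0}
\mathbf u_1\propto\mathbf k^*,\qquad
\mathbf u_2\propto\mathbf a_2-t\,\mathbf a_3,\qquad
\mathbf u_3\propto\mathbf a_3 .
\end{equation}
We choose its diagonal entries positive. The matrix
$L=U_0^\dagger A(p,q,1)B$ is lower triangular, with
$|L_{11}|=\beta^f|\ve D|/|\mathbf k|$, $|L_{22}|=|\mathbf k|/n$ and
$|L_{33}|=n\alpha^f/|\ve|$. Because $B$ is hierarchical, $L$ is almost
diagonal, and
\begin{equation}\label{ratios}
\frac{m_2}{m_3}=\frac{|\ve|\,|\mathbf k|}{\alpha^f n^2},\qquad
\frac{m_1}{m_2}=\frac{\beta^f|\ve|\,n\,|D|}{|\mathbf k|^2}.
\end{equation}
The relative corrections are quadratic in the ratios $|L_{ab}/L_{aa}|$, $a>b$.

The exact left-handed rotation $U$ is close to $U_0$. The sine of the angle
between a trial vector and an isolated eigenvector of a Hermitian matrix is at
most the residual divided by the spectral gap~\cite{DK}. We apply this to the
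third basis vector for $LL^\dagger$ and to the first for $(LL^\dagger)^{-1}$.
The resulting bounds are, to leading order,
\begin{equation}\label{err}
\delta_3=\frac{|L_{22}L_{32}|}{|L_{33}|^2},\qquad
\delta_1=\frac{|L_{11}L_{21}|}{|L_{22}|^2}.
\end{equation}
The second column is then fixed by orthogonality. At our solution
Eq.~(\ref{err}) is accurate to 1\%, and both angles are below
$4\times10^{-5}$.

Up to quark rephasings, the corner elements of
$V=U_0^{u\dagger}U_0^d$ are
\begin{equation}\label{corners}
V_{ud}=\frac{\mathbf k_u\cdot\mathbf k_d^*}{|\mathbf k_u||\mathbf k_d|},\quad
V_{ub}=\frac{\mathbf k_u\cdot\mathbf a_3^d}{|\mathbf k_u|\,n_d},\quad
V_{td}^*=\frac{\mathbf k_d\cdot\mathbf a_3^u}{|\mathbf k_d|\,n_u},\quad
V_{tb}=\frac{\mathbf a_3^{u\dagger}\mathbf a_3^d}{n_un_d}.
\end{equation}
They determine the standard parameters through $s_{13}=|V_{ub}|$,
$c_{12}c_{13}=|V_{ud}|$, $c_{23}c_{13}=|V_{tb}|$ and
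\begin{equation}\label{J}
Q=V_{ud}V_{tb}V_{ub}^*V_{td}^*,\qquad J=\im Q,\qquad
\delta=\arg\Big(Q+|V_{ud}V_{tb}|^2\frac{s_{13}^2}{c_{13}^2}\Big).
\end{equation}

\section{The extended Higgs sector}\label{higgs}

Collect the neutral fields in $\phi=(h_1,h_3,h_5,h_2^*,h_4^*,h_6^*)^T$, and
let $w=\vev\phi$ and $\Sigma=\operatorname{diag}(1,1,1,-1,-1,-1)$. The
$F$-terms and soft terms combine into an arbitrary Hermitian $6\times6$ matrix
$m^2$. Including the $D$-terms, the potential is
$\phi^\dagger m^2\phi+\frac18(g^2+g'^2)(\phi^\dagger\Sigma\phi)^2$. Up to a
constant this equals
\begin{equation}\label{V}
V_H=\phi^\dagger\mathsf M^2\phi
+\frac{g^2+g'^2}{8}\big(\phi^\dagger\Sigma\phi-w^T\Sigma w\big)^2,\qquad
\mathsf M^2=m^2+\tfrac12M_Z^2\cos2\beta\;\Sigma .
\end{equation}
The stationarity conditions read $\mathsf M^2w=0$. We assume
$\tan\beta\neq1$ and expand
$\phi=w+(\sigma+i\pi)\,w/(\sqrt2v)+\chi$, with $\chi\perp w$. To second order,
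\begin{equation}\label{V2}
V_H=\chi^\dagger\mathsf M^2\chi+\frac{g^2+g'^2}{2}
\Big(\frac{v\cos2\beta}{\sqrt2}\,\sigma+\re\,w^T\Sigma\chi\Big)^2 .
\end{equation}
For any $\chi$ the square vanishes at one value of $\sigma$. The physical
neutral states are therefore all massive exactly when $\mathsf M^2$ is
positive definite on the complement of $w$. In that case Eq.~(\ref{V}) shows
that $w$ is a global minimum among neutral configurations. We call the square
roots of the five positive eigenvalues the doublet masses, and denote the
extreme ones by $M_{\min}$ and $M_{\max}$. For real $m^2$ they are the
pseudoscalar masses.

Flavour violation involves only the four combinations
\begin{equation}\label{xi}
\xi_1^d=\frac{h_1}{w_1}-\frac{h_5}{w_5},\quad
\xi_2^d=\frac{h_3}{w_3}-\frac{h_5}{w_5},\quad
\xi_1^u=\frac{h_2}{w_2}-\frac{h_6}{w_6},\quad
\xi_2^u=\frac{h_4}{w_4}-\frac{h_6}{w_6},
\end{equation}
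which vanish along both VEV directions. For a combination $s=\sum_ic_ih_i$ we
write $\|s\|^2=\sum_i|c_i|^2$, and $(s,s')$ for the associated scalar product.

Given any two positive Hermitian $2\times2$ matrices $G^u$ and $G^d$, the
choice
\begin{equation}\label{build}
\phi^\dagger\mathsf M^2\phi=\sum_{f=u,d}\xi^{f\dagger}(G^f)^{-1}\xi^f
+m_A^2|\zeta|^2
\end{equation}
satisfies the minimum conditions, and Eq.~(\ref{V}) gives the corresponding
soft terms. Here $\zeta$ is the normalised field orthogonal to $w$ in the
plane of the two VEV directions. That plane contains an ordinary MSSM Higgs
sector with pseudoscalar mass $m_A$. The other four doublets do not mix with
it. Each has a degenerate scalar and pseudoscalar, and a charged state whose
squared mass is shifted by $\mp M_W^2\cos2\beta$. There are thus no charged
tachyons for doublet masses above $M_W$.

\section{Yukawa interactions and tree-level FCNCs}\label{fcnc}

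Equation~(\ref{M}) implies $\mathcal M(h)=A(h)A(w)^{-1}\mathcal M(w)$. In the
basis where the quark masses are diagonal and positive, we therefore have
\begin{equation}\label{X}
-\mathcal L=\sum_{a,b}m_bX_{ab}\,\bar q_{aL}q_{bR}+\text{H.c.},\qquad
X=U^\dagger A(h)A(w)^{-1}U .
\end{equation}
Subtracting a multiple of $w$ from $h$ changes $X$ by a multiple of the
identity. Hence, for $a\neq b$,
\begin{equation}\label{Xab}
X_{ab}=\mathbf u_a^\dagger\,A(p\,\xi_1,\,q\,\xi_2,\,0)\,\mathbf r_b,\qquad
\mathbf r_b=A(p,q,1)^{-1}\mathbf u_b ,
\end{equation}
where the $\mathbf u_a$ are now the columns of $U$.

The $\Delta F=2$ operators follow from integrating out the neutral fields at
zero momentum. The couplings~(\ref{Xab}) do not involve $\sigma$, so its
equation of motion removes the square in Eq.~(\ref{V2}). What remains is the
Hermitian form $\chi^\dagger\mathsf M^2\chi$. The zero-momentum propagators
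thus obey $\vev{\xi_i\xi_j}=0$, while $\vev{\xi_i\xi_j^*}=G_{ij}$ is a
positive Hermitian matrix in each sector. For the potential~(\ref{build})
these are the matrices $G^f$ chosen there. Only one operator is generated:
\begin{equation}\label{C}
\mathcal H_{\rm eff}=C_{ab}\,Q_4+\text{H.c.},\quad
Q_4=(\bar q_{aL}q_{bR})(\bar q_{aR}q_{bL}),\quad
C_{ab}=-m_am_b\vev{X_{ab}X_{ba}^*}.
\end{equation}
This includes all eleven neutral states, with no expansion in
$M_Z/M_{\min}$. It is the six-doublet form of the MSSM cancellation mentioned
in the Introduction~\cite{GJNT}. For any combination $s$ of the $\xi_i$ in one
sector,
\begin{equation}\label{sandwich}
\|s\|^2/M_{\max}^2\ \le\ \vev{|s|^2}\ \le\ \|s\|^2/M_{\min}^2 .
\end{equation}

Our construction rests on the following consequence of Eq.~(\ref{C}). If
$X_{ab}$ and $X_{ba}$ are linearly independent, they can replace
$\xi_1,\xi_2$ as coordinates. A potential that is diagonal in these
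coordinates has $\vev{X_{ab}X_{ba}^*}=0$, whatever the masses. The kinetic
terms do mix the two fields, but they play no role at zero momentum. For
symmetric Yukawa matrices the two couplings would be proportional, and no such
cancellation could occur. It is the FI factor $B^f$ that makes them
independent.

For a meson $P$ we have $2|M_{12}|=|C_{ab}|\vev{Q_4}/m_P$. At leading order in
QCD, $C_{ab}$ runs like a product of two quark masses and induces no other
operator~\cite{BMU}. We therefore evaluate $m_am_b$ at the scale of the
lattice matrix element, using the inputs in Table~\ref{inputs}. For kaons the
rephasing-invariant coefficient and the contribution to $\ve_K$ are
\begin{equation}\label{eK}
\hat C_K=C_{ds}\,e^{-2i\arg(V_{ud}^*V_{us})},\qquad
|\ve_K^{H}|=\frac{|\im\hat C_K|\,\vev{Q_4}}{2\sqrt2\,m_K\Delta m_K},
\end{equation}
to be compared with $|\ve_K|=2.23\times10^{-3}$. The contribution to
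$\Delta m_K$ is governed by $\re\hat C_K$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$P$&scale&$\vev{Q_4}$&$m_am_b$&$m_P$&$\Delta m_P$\\ \hline
$K^0$&3&0.093&$3.4\times10^{-4}$&0.498&$3.48\times10^{-15}$\\
$D^0$&3&0.275&$1.95\times10^{-3}$&1.865&$6.5\times10^{-15}$\\
$B_d$&4.16&0.96&$1.66\times10^{-2}$&5.280&$3.33\times10^{-13}$\\
$B_s$&4.16&1.40&0.33&5.367&$1.17\times10^{-11}$\\ \hline
\end{tabular}
\caption{Meson inputs, in powers of GeV~\cite{ABBK,PDG}.}\label{inputs}
\end{table}

\section{Results}\label{res}

\subsection{Quark masses and the CKM matrix}\label{fit}

The formulae of Section~\ref{closed} indicate where to look. Suppose that the
Cabibbo angle comes from the up sector and $V_{cb}$ from the down sector. Then
$\tan\theta_{12}\approx|\ve/q_u|$, $|V_{ts}|\approx|\ve p_d|$,
$|V_{td}|\approx|\ve q_d|$ and $m_d/m_s\approx|\ve p_d/q_d|$. Moreover
$V_{ub}$ is roughly proportional to $q_d-\ve p_d/q_u$, and these two terms are
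the long sides of the unitarity triangle. We thus expect
\begin{equation}\label{guide}
|\ve|\approx\frac{m_d}{m_s}\left|\frac{V_{td}}{V_{ts}}\right|\approx0.01,
\qquad |p_d|\approx\frac{m_s}{m_d}\frac{|V_{ts}|^2}{|V_{td}|}\approx4,
\end{equation}
with $\theta$ close to the angle between those sides, about $22^\circ$. These
estimates serve only as a guide. The configuration we use is
\begin{gather}
|\ve|=0.0118,\qquad\theta=22^\circ,\qquad
\alpha^u=0.158,\qquad\alpha^d=0.515,\nonumber\\
(p_u,q_u)=(0.0062,\,-0.0479),\qquad(p_d,q_d)=(3.5,\,-0.82).\label{point}
\end{gather}
Substitution in Eqs.~(\ref{ab}) and~(\ref{kD}) gives
\begin{equation}
\begin{array}{c|cccc}
&|\mathbf k|&n&|D|&\beta^f\\ \hline
u&0.0493321&1.0000002&4.0874\times10^{-4}&1.00273\\
d&0.821352&1.0008993&2.87435&1.00019
\end{array}
\end{equation}
and
\begin{align}
\mathbf k_u\cdot\mathbf k_d^*&=0.0394806+0.0000585\,i,&
\mathbf k_u\cdot\mathbf a_3^d&=\ve\,(-0.001241+0.015444\,i),\nonumber\\
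\mathbf a_3^{u\dagger}\mathbf a_3^d&=1.0000085,&
\mathbf k_d\cdot\mathbf a_3^u&=\ve\,(-0.59484-0.01550\,i).
\end{align}
Hence $|V_{ud}|=0.974373$, $|V_{tb}|=0.999110$ and
$Q=(0.162+3.077\,i)\times10^{-5}$.

The two overall factors are fixed by the top and bottom masses. For
$\tan\beta=5$, the reference value of Ref.~\cite{EMT}, we have $w_5=9.145$~GeV
and $w_6=170.4$~GeV, and we find
\begin{equation}
gN=1.00,\qquad\ve_1=0.36,\qquad T_1\simeq1.0,\qquad T_5=2.64-0.18\,i .
\end{equation}
Table~\ref{fittab} compares the outcome with the running parameters at $M_Z$.
Every entry agrees within $1\sigma$. This is a fit of ten parameters to ten
observables. Its content is that a solution exists inside the range
$|\ve|<\alpha^f<1$ allowed by FI breaking, with the expected value of $gN$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cc||c|cc|}
\hline
&model&data&&model&data\\ \hline
$10^6y_u$&7.08&$7.04\pm0.15$&$s_{12}$&0.2249&$0.2251\pm0.0008$\\
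$10^3y_c$&3.56&$3.56\pm0.06$&$10^2s_{23}$&4.20&$4.193\pm0.041$\\
$y_t$&0.967&$0.967\pm0.004$&$10^3s_{13}$&3.70&$3.70\pm0.08$\\
$10^5y_d$&1.54&$1.54\pm0.02$&$\delta$&1.127&$1.139\pm0.023$\\
$10^4y_s$&3.06&$3.06\pm0.04$&$10^5J$&3.08&$3.09\pm0.07$\\
$10^2y_b$&1.630&$1.630\pm0.009$&&&\\ \hline
\end{tabular}
\caption{The configuration~(\ref{point}) and the data at $M_Z$~\cite{AHS},
with $y_q=m_q/v$.}\label{fittab}
\end{table}

To control the approximation $U\simeq U_0$ we need the moduli of the entries
of $L$. For the up and down sectors, respectively, they are
\begin{equation}
\begin{pmatrix}9.8\times10^{-5}&0&0\\1.24\times10^{-4}&0.0493&0\\
6.7\times10^{-6}&6.5\times10^{-5}&13.4\end{pmatrix},\qquad
\begin{pmatrix}0.0413&0&0\\5.1\times10^{-4}&0.821&0\\
4.8\times10^{-4}&0.0289&43.7\end{pmatrix}.
\end{equation}
Equation~(\ref{err}) gives
$(\delta_1,\delta_3)=(5\times10^{-6},\,2\times10^{-8})$ in the up sector and
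$(3.1\times10^{-5},\,1.2\times10^{-5})$ in the down sector. The mass ratios
receive relative corrections of order $10^{-5}$ or less. All the resulting
shifts in Table~\ref{fittab} are a small fraction of the experimental errors.

\subsection{Tree-level FCNCs in neutral mesons}

\subsubsection{The down sector and $B_s$ mixing}

The down-sector vectors entering Eq.~(\ref{Xab}) are
\begin{align}
\mathbf u_1&=0.99985\,(1,\ 0.013681+0.005701i,\ 0.008536+0.003195i),\nonumber\\
\mathbf u_2&=0.99904\,(-0.013303+0.005710i,\ 1,\ -0.038433-0.015468i),\nonumber\\
\mathbf u_3&=0.99910\,(-0.008971+0.003625i,\ 0.038293-0.015471i,\ 1),\nonumber\\
\mathbf r_1&=0.28575\,(1,\ -0.04297-0.03011i,\ 0.04095+0.00804i),\\
\mathbf r_2&=-(1.2186+0.0018i)\,(0,\ 1,\ -0.00677+0.02811i),\nonumber\\
\mathbf r_3&=0.99910\,(0,\ 0,\ 1),\nonumber
\end{align}
where we have used $U_0$. They give
\begin{align}
X_{ds}&=0.01473\,e^{-i21.25^\circ}(\xi_2+\kappa_1\xi_1),&
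\kappa_1&=-0.029+0.010i,\nonumber\\
X_{sd}&=-0.01404\,e^{i24.41^\circ}(\xi_1-\kappa_2\xi_2),&
\kappa_2&=0.863+0.153i,\nonumber\\
X_{sb}&=0.04122\,e^{-i22.00^\circ}(\xi_1+\kappa_3\xi_2),&
\kappa_3&=0.003+0.001i,\nonumber\\
X_{bs}&=-0.05025\,e^{-i21.86^\circ}(\xi_1-\kappa_4\xi_2),&
\kappa_4&=0.591+0.569i,\label{Xd}\\
X_{db}&=-0.00967\,e^{-i22.00^\circ}(\xi_2+\kappa_5\xi_1),&
\kappa_5&=-0.058+0.024i,\nonumber\\
X_{bd}&=-0.01026\,e^{i21.48^\circ}(\xi_1+\kappa_6\xi_2),&
\kappa_6&=0.155-0.214i.\nonumber
\end{align}
Writing $U=U_0(1+\Delta)$ changes $X$ by $[X,\Delta]$. The differences of the
diagonal entries of $X$ are close to $\xi_1$, $\xi_2$ and $\xi_1-\xi_2$, so
each coefficient of a $\xi_i$ moves by less than $4\times10^{-5}$. The exact
$\kappa_i$ are therefore within 0.006 of the values shown, and the exact
phases within $0.2^\circ$.

Let $s_1=\xi_1+\kappa_3\xi_2$ and $s_2=\xi_1-\kappa_4\xi_2$, defined with the
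exact $\kappa_i$. They are independent, since $|\kappa_3+\kappa_4|^2=0.679$.
We take the down-sector term of Eq.~(\ref{build}) to be
\begin{equation}\label{Vd}
V_d=\frac{|s_1|^2}{\gamma_1}+\frac{|s_2|^2}{\gamma_2},\qquad\gamma_{1,2}>0 .
\end{equation}
Then $\vev{|s_r|^2}=\gamma_r$ and $\vev{s_1s_2^*}=0$, so $C_{sb}=0$ exactly.
Neither $\Delta m_{B_s}$ nor the $B_s$ mixing phase is affected at tree level.
The ratio $\gamma_2/\gamma_1$ remains available for $\ve_K$.

\subsubsection{$D^0$--$\bar D^0$ mixing}

In the up sector the third generation changes the $u$--$c$ couplings by less
than $10^{-3}$. Set $K^2=q^2+|\ve|^2$. For two generations we have, up to a
common sign, $\mathbf u_1=(q,-\ve^*)/K$ and $\mathbf u_2=(\ve,q)/K$, and
Eq.~(\ref{Xab}) gives
\begin{equation}
X_{uc}=-\frac{\ve q}{K^2}\,\xi_2,\qquad
X_{cu}=\frac{\ve^*pK^2\,\xi_1-q^2(\ve q+\ve^*p)\,\xi_2}{K^2\,(pq-\ve^2)} .
\end{equation}
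Up to overall phases, then, $X_{uc}=0.2323\,s_3$ and $X_{cu}=1.188\,s_4$, with
\begin{equation}
s_3=\xi_2+\kappa_7\xi_1,\qquad s_4=\xi_2+\kappa_8\xi_1,\qquad
\kappa_8=0.1506\,e^{i49.7^\circ}.
\end{equation}
The coefficient $\kappa_7$ is tiny, but we shall need the sign of its
imaginary part. It receives one term from the rotation
$\Delta_{12}=L_{11}L_{21}^*/|L_{22}|^2$ and one from the third generation:
\begin{align}
\kappa_7&\simeq-\frac{(\beta^u|\ve|)^2\,p}{K^2}\Big(p+q\frac{\ve^*}{\ve}\Big)
-\frac pq\,(k_3+\ve t)\nonumber\\
&=\big[(1.0+1.2i)+(-0.3+0.1i)\big]\times10^{-5}.
\end{align}

Suppose first that the Higgs mass parameters are real, as in the textures of
Ref.~\cite{EMT}, but otherwise arbitrary. Then $G$ is real and
\[
\vev{s_3s_4^*}=G_{22}+(\kappa_7+\kappa_8^*)G_{12}+\kappa_7\kappa_8^*G_{11}.
\]
Multiplying by $\kappa_7^*+\kappa_8$ and taking the imaginary part eliminates
$G_{12}$:
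\begin{equation}
\im\big[(\kappa_7^*+\kappa_8)\vev{s_3s_4^*}\big]
=\im(\kappa_8-\kappa_7)\,G_{22}
+\big(|\kappa_8|^2\im\kappa_7-|\kappa_7|^2\im\kappa_8\big)G_{11}.
\end{equation}
Both terms are positive, so $|\vev{s_3s_4^*}|\ge0.76\,G_{22}$. By
Eq.~(\ref{sandwich}) and $w_6<v$, we also have
$G_{22}\ge(1+q_u^{-2})/(v^2M_{\max}^2)=436.8/(v^2M_{\max}^2)$. With the inputs
of Table~\ref{inputs},
\begin{equation}\label{bound}
\frac{2|M_{12}^D|}{\Delta m_D}\ \ge\
\Big(\frac{11\ \text{TeV}}{M_{\max}}\Big)^2
\qquad\text{(real Higgs mass parameters)}.
\end{equation}
Thus, at the configuration~(\ref{point}), the tree-level term exceeds the
measured mass difference unless some state lies above 11~TeV. This holds for
every real texture and every $\tan\beta\ne1$. The 2005 limit on $\Delta m_D$
would give 4~TeV, consistent with the examples of Ref.~\cite{EMT}.

Complex soft masses evade the bound. From Eq.~(\ref{xi}), in units of
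$w_6^{-2}$, we have $\|s_3\|^2=436.8$, $\|s_4\|^2=1027$ and
$|(s_3,s_4)|=436.9$. The normalised combinations $\hat s_r=s_r/\|s_r\|$
therefore have overlap $c=|(\hat s_3,\hat s_4)|=0.652$. We take the up-sector
term of Eq.~(\ref{build}) to be
\begin{equation}\label{Vu}
V_u=\frac{M^2}{1+c}\big(|\hat s_3|^2+|\hat s_4|^2\big).
\end{equation}
Then $C_{uc}=0$ exactly, for any $M$. The two doublet masses are $M$ and
$M\sqrt{(1-c)/(1+c)}=0.46\,M$.

No Higgs mass matrix with $C_{uc}=0$ has a smaller splitting. To see this,
choose phases so that $(\hat s_3,\hat s_4)=c$. If
$\vev{\hat s_3\hat s_4^*}=0$, then
$\vev{|\hat s_3+\hat s_4|^2}=\vev{|\hat s_3-\hat s_4|^2}$. Applying
Eq.~(\ref{sandwich}) to the two sides gives
\begin{equation}\label{split}
\frac{M_{\max}}{M_{\min}}\ge\sqrt{\frac{1+c}{1-c}}=2.18,
\end{equation}
which is a case of Wielandt's inequality~\cite{HJ}.

\subsection{Tree-level CP violation: $\ve_K$}

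We now show that the large phase $\theta$ is compatible with $\ve_K$. In the
phase convention of Eq.~(\ref{U0}),
\[
\mathbf u_1^{u}\propto(1,\ 0.22841+0.09228i,\ 0.00051+0.00020i),
\]
which gives $\arg(V_{ud}^*V_{us})=-21.93^\circ$. We insert
\begin{equation}\label{subst}
\xi_1=\frac{\kappa_4s_1+\kappa_3s_2}{\kappa_3+\kappa_4},\qquad
\xi_2=\frac{s_1-s_2}{\kappa_3+\kappa_4}
\end{equation}
in Eq.~(\ref{Xd}). Equations~(\ref{C}), (\ref{eK}) and~(\ref{Vd}) then yield
\begin{align}
\frac{\hat C_K}{m_dm_s}
&=3.05\times10^{-4}\,e^{-i1.81^\circ}
\big[(1+\kappa_1\kappa_4)(\kappa_4-\kappa_2)^*\gamma_1
-(1-\kappa_1\kappa_3)(\kappa_2+\kappa_3)^*\gamma_2\big]\nonumber\\
&=-3.05\times10^{-4}\,
\big[(0.283+0.395i)\,\gamma_1+(0.861-0.182i)\,\gamma_2\big].\label{CK}
\end{align}
The errors quoted below Eq.~(\ref{Xd}) change the two coefficients in the last
bracket by less than 0.02. Their exact imaginary parts therefore have opposite
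signs, and there is a unique positive ratio
\begin{equation}\label{ratio}
\gamma_2/\gamma_1\simeq2.17
\end{equation}
for which $\im\hat C_K=0$. At this ratio there is no tree-level contribution
to $\ve_K$. The observed value is then generated by the usual box diagrams,
since the CKM matrix is the measured one.

The opposite signs are not an accident of the configuration~(\ref{point}). At
leading order in $\ve$, the prefactor in Eq.~(\ref{CK}) is real,
$\kappa_1=\kappa_3=0$, $\kappa_2=1+(q_d/p_d)e^{-2i\theta}$ and
$\kappa_4=-q_de^{2i\theta}$. The imaginary part of the bracket in the first
line is then $(q_d/p_d)\sin2\theta\,[(p_d-1)\gamma_1-\gamma_2]$. It vanishes
for
\begin{equation}
\frac{\gamma_2}{\gamma_1}\approx\frac{w_1}{w_5}-1 ,
\end{equation}
independently of the phase. Positivity requires $w_1/w_5>1$, and by
Eq.~(\ref{guide}) the quark data call for $|w_1/w_5|\approx4$.

\subsection{The Higgs spectrum and the remaining amplitudes}

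In units of $w_5^{-2}$ we have $\|s_1\|^2=1.088$ and $\|s_2\|^2=1.575$, and
the Gram determinant of $s_1,s_2$ is $1.147\,w_5^{-4}$. With
Eq.~(\ref{ratio}), the mass matrix of $V_d$ has trace 1.815 and eigenvalue
product 0.529, when squared masses are measured in units of
$(\gamma_1w_5^2)^{-1}$. Its non-zero eigenvalues are 1.449 and 0.365. Choosing
$\gamma_1=1.449/(w_5M)^2$, we obtain the five doublet masses
\begin{equation}\label{spectrum}
0.46\,M,\qquad0.50\,M,\qquad M,\qquad M,\qquad m_A .
\end{equation}
The amplitudes do not depend on $m_A$. For $0.46M\le m_A\le M$ the spectrum
saturates Eq.~(\ref{split}), so the cancellations in the down sector cost no
additional splitting.

Two amplitudes remain. Equation~(\ref{CK}) gives
$\hat C_K=-6.5\times10^{-4}\,m_dm_s\gamma_1$. For $B_d$ the
substitution~(\ref{subst}) gives
\begin{align}
\frac{|C_{db}|}{m_dm_b}&=1.46\times10^{-4}\,
\big|(1+\kappa_4\kappa_5)(\kappa_4+\kappa_6)^*\gamma_1
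+(1-\kappa_3\kappa_5)(\kappa_6-\kappa_3)^*\gamma_2\big|\nonumber\\
&=1.46\times10^{-4}\,
\big|(0.703-0.352i)\gamma_1+(0.152+0.215i)\gamma_2\big|
=1.5\times10^{-4}\,\gamma_1 .
\end{align}
For $\tan\beta=5$ we have $\gamma_1M^2=0.0173$~GeV$^{-2}$.
Table~\ref{final} collects the results. For comparison it also shows the case
of degenerate doublets, for which $G_{ij}=(\xi_i,\xi_j)/M^2$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccccc|}
\hline
&$\Delta m_D$&$\ve_K$&$\Delta m_{B_s}$&$\Delta m_{B_d}$&$\Delta m_K$\\ \hline
degenerate doublets&180&3&0.14&0.015&0.05\\
Eqs.~(\ref{Vd}), (\ref{Vu}), (\ref{ratio})&0&0&0&0.024&0.21\\ \hline
\end{tabular}
\caption{Size of the tree-level contributions relative to the measured values,
for $M=1$~TeV and $\tan\beta=5$. All entries scale as $M^{-2}$, and those of
the down sector also as $1+\tan^2\beta$.}\label{final}
\end{table}

At $M=1$~TeV the $B_d$ contribution is smaller than the 3.6\% error on the SM
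hadronic matrix element alone~\cite{ABBK}. The kaon contribution is
$0.7\times10^{-15}$~GeV, well inside the uncertainty of the lattice estimate
$\Delta m_K^{\rm SM}=5.8(0.6)(2.3)\times10^{-15}$~GeV~\cite{Wang}.

The zeros in Table~\ref{final} are a tuning, and we know of no symmetry that
enforces them. Let $\varrho_{rs}$ be $\vev{s_rs_s^*}$ divided by
$(\vev{|s_r|^2}\vev{|s_s|^2})^{1/2}$. At $M=1$~TeV the $D^0$ entry becomes
$460\,|\varrho_{34}|$ and the $B_s$ entry $0.4\,|\varrho_{12}|$. The $\ve_K$
entry is six times the relative error in $\gamma_2/\gamma_1$. The down sector
thus needs an adjustment of a few per cent. The up sector needs
$|\varrho_{34}|\lesssim2\times10^{-3}$, and about $10^{-4}$ to keep the
CP-violating part below a few per cent of $\Delta m_D$.

The existence of the zeros is nevertheless stable. The five real conditions
are linear in $G^u$ and $G^d$. They are also independent, being controlled by
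$\varrho_{34}$, $\varrho_{12}$ and $\gamma_2/\gamma_1$, and they are met at
strictly positive matrices. By the implicit function theorem, any sufficiently
small smooth correction to the amplitudes can be compensated by a small change
of the soft masses.

One correction deserves separate mention, since the tree-level mass of the
lightest scalar is only about 84~GeV. Let us model the top-stop loop by a term
$\lambda_t(|e^\dagger\phi|^2-|e^\dagger w|^2)^2$, where $e^\dagger\phi$ is the
combination of up-type fields that couples to $\bar tt$. In the decoupling
limit it adds $4\lambda_t|e^\dagger w|^4/v^2$ to $m_h^2$, so $\lambda_t$ can
be chosen to give 125~GeV. To second order in $\delta\phi=\phi-w$, the two
quartic terms are proportional to $(\re\ell_D)^2$ and $(\re\ell_t)^2$, with
\begin{equation}
\ell_D=\frac{w^T\Sigma\,\delta\phi}{w^T\Sigma w},\qquad
\ell_t=\frac{e^\dagger\delta\phi}{e^\dagger w}.
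\end{equation}
In Eq.~(\ref{build}) we now replace $\zeta$ by a multiple of $\ell_t-\ell_D$,
which still vanishes along $w$. Only $\ell_D$ involves the down-type fields.
For any values of the $\xi^f_i$, the components of $\delta\phi$ along the two
VEV directions can therefore be chosen to give $\ell_t=\ell_D=0$. Integrating
them out leaves exactly $V_u+V_d$. The masses~(\ref{spectrum}) shift, but
Eq.~(\ref{C}) and the last row of Table~\ref{final} are unchanged.

\section{Conclusions}\label{conc}

We have shown that the renormalisable Yukawa couplings of the $Z_3$ orbifold
with three Higgs families can account for the complete quark flavour data,
including CP violation. One complex modulus suffices, and the phase it induces
is close to an angle of the unitarity triangle. The resulting
$J=3.08\times10^{-5}$ is compatible with $\ve_K$, which answers the question
raised in Ref.~\cite{EMT}.

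We have also identified the origin of the multi-TeV bound from $D^0$ mixing.
At our solution it holds for all real Higgs mass parameters, and present data
raise it to 11~TeV. It does not hold for complex soft masses. FI mixing makes
the two chiralities of each flavour-changing vertex couple to independent
Higgs combinations, and this allows the tree-level contributions to $D^0$
mixing, $B_s$ mixing and $\ve_K$ to vanish together. All four neutral meson
systems are then accommodated with no doublet heavier than 1~TeV, compared
with about 7~TeV in Ref.~\cite{EMT} under a much weaker experimental limit.
The spread of the doublet masses is the smallest compatible with the $D^0$
cancellation.

These statements concern the quark parameters and tree-level meson mixing. We
have not derived the tuned soft masses from a mechanism of supersymmetry
breaking, nor included the running from the string scale. Loop amplitudes,
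rare decays, electric dipole moments and direct searches involve the
superpartner and lepton sectors, and have not been analysed. They may require
a larger $M$. Raising $M$ preserves the three cancellations and reduces the
two remaining amplitudes.

\begin{thebibliography}{99}
\bibitem{DHVW} L.~Dixon, J.~Harvey, C.~Vafa and E.~Witten,
Nucl.\ Phys.\ B261 (1985) 678; B274 (1986) 285.
\bibitem{HV} S.~Hamidi and C.~Vafa, Nucl.\ Phys.\ B279 (1987) 465;
L.~Dixon, D.~Friedan, E.~Martinec and S.~Shenker,
Nucl.\ Phys.\ B282 (1987) 13.
\bibitem{CGM} J.~A.~Casas, F.~G\'omez and C.~Mu\~noz,
Phys.\ Lett.\ B292 (1992) 42.
\bibitem{Lebedev} O.~Lebedev, arXiv:hep-th/0108218.
\bibitem{IKNQ} L.~E.~Ib\'a\~nez, J.~E.~Kim, H.~P.~Nilles and F.~Quevedo,
Phys.\ Lett.\ B191 (1987) 282.
\bibitem{AM} S.~A.~Abel and C.~Mu\~noz, arXiv:hep-ph/0212258.
\bibitem{EMT} N.~Escudero, C.~Mu\~noz and A.~M.~Teixeira,
``Phenomenological viability of orbifold models with three Higgs families'',
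arXiv:hep-ph/0512301.
\bibitem{EMTfcnc} N.~Escudero, C.~Mu\~noz and A.~M.~Teixeira,
arXiv:hep-ph/0512046.
\bibitem{EMTlep} N.~Escudero, C.~Mu\~noz and A.~M.~Teixeira, arXiv:0710.3672.
\bibitem{KNT} T.~Kobayashi, K.~Nishiwaki and Y.~Tatsuta, arXiv:1609.08608.
\bibitem{CY} ``A Top-Down Approach to Quark and Lepton Masses in Heterotic
String Theory'', arXiv:2612.12480; see also Y.~Chervonyi, F.~Ruehle and
N.~Tomasev, arXiv:2611.21751.
\bibitem{BM} K.~S.~Babu and Y.~Meng, arXiv:0907.4231.
\bibitem{NS} M.~Nebot and J.~P.~Silva, arXiv:1507.07941.
\bibitem{GJNT} M.~Gorbahn, S.~J\"ager, U.~Nierste and S.~Trine,
arXiv:0901.2065, and references therein.
\bibitem{Seq} ``Sequential Three-Higgs-Doublet Model of Flavour'',
arXiv:2612.25295.
\bibitem{CPmod} B.~Acharya, D.~Bailin, A.~Love, W.~A.~Sabra and S.~Thomas,
arXiv:hep-th/9506143; D.~Bailin, G.~V.~Kraniotis and A.~Love,
arXiv:hep-th/9805111.
\bibitem{DK} C.~Davis and W.~M.~Kahan, SIAM J.\ Numer.\ Anal.\ 7 (1970) 1.
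\bibitem{BMU} A.~J.~Buras, M.~Misiak and J.~Urban, arXiv:hep-ph/0005183.
\bibitem{ABBK} J.~Aebischer, C.~Bobeth, A.~J.~Buras and J.~Kumar,
arXiv:2009.07276, Tables 1 and 2.
\bibitem{PDG} S.~Navas et al.\ (Particle Data Group),
Phys.\ Rev.\ D110 (2024) 030001.
\bibitem{AHS} S.~Antusch, K.~Hinze and S.~Saad, arXiv:2510.01312, Section 2.
\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix Analysis},
Cambridge University Press, Section 7.4.
\bibitem{Wang} B.~Wang, arXiv:2301.01387.
\end{thebibliography}

\end{document}
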